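\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\title{\bf Optimal Tristance Anticodes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tristance anticode of diameter $d$ is a subset of $\Z^n$ in which any three points can be joined using at most $d$ grid edges. Etzion, Schwartz, and Vardy found the largest such sets in $\Z^2$ and made a conjecture for $\Z^3$. We prove their conjecture for all $d$, showing that every optimal anticode in $\Z^3$ is the sum of a box and an $L_1$-ball. We obtain the same classification in $\Z^n$ whenever $d\ge n^C$ or $n\ge d^C$, where $C$ is an absolute constant. For all $n$ and $d$, we determine the optimal cardinality within a factor polynomial in $n$.
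\end{abstract}

\section{Introduction}

The \emph{tristance} of $x,y,z\in\Z^n$ is the least number of edges in a tree of the grid graph that contains all three points. By \cite[\S4.1]{ESV},
\begin{equation}\label{d3}
d_3(x,y,z)=\sum_{i=1}^n\bigl(\max\{x_i,y_i,z_i\}-\min\{x_i,y_i,z_i\}\bigr).
\end{equation}
A set is an \emph{anticode of diameter $d$} if all its triples have tristance at most $d$. Let $M(n,d)$ be the largest cardinality of such a set, and call the sets attaining it \emph{optimal}. Throughout, $n\ge2$, $d\ge1$, distances are in the $L_1$-norm, and $B_r=\{x\in\Z^n:\|x\|\le r\}$.

\begin{definition}
A \emph{rounded box} with sides $a_i=q_i-p_i\ge0$ and radius $r\ge0$ is a set $K=\prod_i\{p_i,\dots,q_i\}+B_r$. Its diameter is $a_1+\dots+a_n+3r$. We write $R(n,d)$ for the largest cardinality of a rounded box of diameter $d$.
\end{definition}

Sorting the points by the coordinates in which they leave the box gives
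\[
|K|=\sum_{k=0}^n2^k\binom rk\,\se_{n-k}(a_1+1,\dots,a_n+1),
\]
where $\se_j$ is the elementary symmetric polynomial. Hence the sides of a largest rounded box differ by at most one, and $R(n,d)$ is an explicit maximum over the single parameter $r$.

The main theorem of Etzion, Schwartz, and Vardy \cite[Theorem 15]{ESV} says that the optimal anticodes in $\Z^2$ are rounded boxes, of size $\lceil2(d+1)(d+2)/7\rceil$. In $\Z^3$ they reduced the question to an optimization problem in $23$ variables and conjectured that some optimal solution has equally truncated edges. They checked this by computer for $d\le11$. We know of no later progress on this problem. For ordinary distance in grids, see \cite{ACZ,BL,KF}. The closest other work we know is that of Frankl, Shinohara, and Tokushige \cite{FST} on $k$-wise union families in $\mathbb N^n$, where only the maxima in \eqref{d3} are counted. They settle that problem for $n=k+1$, and for $n$ large in terms of the other parameters.

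We prove that the optimal anticodes are exactly the largest rounded boxes in each of the following cases, where $C$ is an absolute constant:
\begin{itemize}
\item $n=3$ and $d$ is arbitrary (Theorem~\ref{three});
\item $n\ge d^C$ (Theorem~\ref{smalld});
\item $d\ge n^C$ (Theorem~\ref{larged}).
\end{itemize}
Thus in each dimension at most polynomially many diameters remain undecided. For these we do not obtain the exact answer, but Theorem~\ref{uniform} gives $R(n,d)\le M(n,d)\le n^CR(n,d)$ without any restriction.

In \S2 we express the anticode condition by linear inequalities and recall a volume bound. The three-dimensional problem is solved in \S3. In \S4 we prove an entropy bound and deduce Theorems~\ref{uniform} and~\ref{smalld}. Large diameters are treated in \S5, and \S6 contains concluding remarks.

\section{Support functions and rounded boxes}

\subsection{Triads}

For $\sigma\in\{0,\pm1\}^n$, the \emph{weight} $|\sigma|$ is the number of nonzero entries. Let $\nu$ be the uniform distribution on $\{0,\pm1\}^n$. For a compact set $\cA$ put $h_\cA(\sigma)=\max_{x\in\cA}\langle\sigma,x\rangle$, and for a function $u$ put
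\[
P(u)=\{x\in\R^n:\langle\sigma,x\rangle\le u(\sigma)\text{ for all nonzero }\sigma\in\{0,\pm1\}^n\}.
\]

\begin{definition}
A \emph{triad} is a triple $(\sigma,\tau,\rho)$ such that $\{\sigma_i,\tau_i,\rho_i\}=\{-1,0,1\}$ for every $i$. It is \emph{proper} if none of its vectors is zero.
\end{definition}

By \eqref{d3}, $d_3(x,y,z)$ is the maximum of $\langle\sigma,x\rangle+\langle\tau,y\rangle+\langle\rho,z\rangle$ over all triads. So, with $h=h_\cA$, the set $\cA$ is an anticode of diameter $d$ if and only if every triad has nonnegative \emph{slack}
\[
s(\sigma,\tau,\rho)=d-h(\sigma)-h(\tau)-h(\rho).
\]
A triad of slack zero is \emph{tight}. We call a function of the form
\[
\ell(\sigma)=r+\sum_{\sigma_i=1}q_i-\sum_{\sigma_i=-1}p_i
\]
\emph{additive}. Its sum over any triad is its \emph{total} $3r+\sum_ia_i$, where $a_i=q_i-p_i$. For a rounded box, $h_K=\ell$ on nonzero vectors, which confirms the diameter stated in \S1.

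\begin{lemma}\label{additive}
If $\ell$ is additive with integer parameters and total $d$, then $P(\ell)\cap\Z^n$ lies in a rounded box of diameter at most $d$.
\end{lemma}
\begin{proof}
Assume the set is nonempty. If $r<0$, the inequalities of weight one confine it to a box whose sides $a_i+2r$ sum to at most $d$. If $r\ge0$, it is given by $\sum_i\max\{0,x_i-q_i,p_i-x_i\}\le r$. When $a_i<0$, the $i$th term equals $t+\dist(x_i,[p_i-t,q_i+t])$, where $t=\lceil-a_i/2\rceil$. Replacing $(p_i,q_i,r)$ by $(p_i-t,q_i+t,r-t)$ therefore preserves the set, makes $a_i$ nonnegative, and lowers the total.
\end{proof}

\subsection{A volume bound}

If the real parameters $a_i,r$ are positive, we call $K=P(\ell)$ a \emph{solid} rounded box. Its volume is $V=\sum_k\se_{n-k}(a_1,\dots,a_n)(2r)^k/k!$. Its facet with normal $\sigma$ of weight $k$ has area $\sqrt k\,\omega_K(\sigma)$, where
\[
\omega_K(\sigma)=\frac{r^{k-1}}{(k-1)!}\prod_{\sigma_i=0}a_i .
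\]
Let $\E_K$ denote the average over nonzero $\sigma$ with weights $\omega_K$. Minkowski's first inequality for mixed volumes \cite[\S7.2]{Sch} states that every convex body $Q$ satisfies
\begin{equation}\label{mink}
\vol Q\le\vol K\cdot\bigl(\E_Kh_Q/\E_Kh_K\bigr)^n .
\end{equation}
If all sides equal $a$ and $r=ba$, the distribution of $|\sigma|$ is
\begin{equation}\label{w}
w_k\ \propto\ \binom nk\frac{(2b)^k}{(k-1)!}\qquad(1\le k\le n).
\end{equation}
Its mean increases from $1$ to $n$ with $b$. Fix $b$ so that the mean is $m=2n/3$, and let $\mu$ be the resulting distribution of $\sigma$. Let $K_*(d)$ be the corresponding body of total $d$, centered at the origin, and write $\gamma_nd^n$ for its volume. Under $\mu$ each coordinate is uniform on $\{0,\pm1\}$, so the mean of an additive function is a third of its total. Hence
\begin{equation}\label{vol}
\vol Q\le\gamma_n\,(3\,\E_\mu h_Q)^n .
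\end{equation}

\section{Optimal tristance anticodes in $\Z^3$}

For $n=3$ we have
\[
b=\frac{\sqrt6}2,\qquad w_1=w_3=\frac1{2+\sqrt6},\qquad w_2=\frac{\sqrt6}{2+\sqrt6},\qquad \kappa:=27\gamma_3=4\sqrt6-8 .
\]
Let $\cA$ be a nonempty anticode of diameter $d$, and put $h=h_\cA$ and $L=d/3+1/2$. There are $24$ unordered triads with weights $1,2,3$ and eight with weights $2,2,2$. Let $S_1$ and $S_2$, respectively, be the sums of their slacks.

\subsection{Cardinality and slack}

\begin{lemma}\label{slice}
With $\Delta=\bigl(w_1S_1+(w_2-w_1)S_2\bigr)/24$, we have $|\cA|\le\kappa(L-\Delta)^3+2L-S_2/12$.
\end{lemma}
\begin{proof}
For $X,Y\ge0$, the octagon $O(X,Y)=\{|x|,|y|\le X,\ |x|+|y|\le Y\}$ has area
\[
\Gamma(X,Y)=\begin{cases}2Y^2&Y\le X,\\ 2Y^2-4(Y-X)^2&X\le Y\le2X,\\ 4X^2&Y\ge2X.\end{cases}
\]
This function is continuously differentiable and nondecreasing in each variable.

First consider a finite nonempty subset of $\Z^2$. Let $X-\frac12$ and $Y-\frac12$ be the averages of its support function over the vectors of weight $1$ and $2$. Its bounding rectangle has at most $4X^2$ points. The diagonal supporting lines cut off four disjoint triangles, of $c_j(c_j+1)/2$ points each, and the $c_j$ have mean $c=2X-Y-\frac12\ge0$. Also $X\le Y$, by convexity of the support function. So the set has at most $4X^2-2c(c+1)=\Gamma(X,Y)+\frac12$ points.

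Now let $z_0\le z_1$ be the extreme heights in $\cA$. For $z\in J=[z_0-\frac12,z_1+\frac12]$, let $X(z)$ and $Y(z)$ be the averages of
\[
\tfrac12+\min_{\eps\in\{0,\pm1\}}\bigl(h(\tau,\eps)-\eps z\bigr)
\]
over the $\tau\in\{0,\pm1\}^2$ of weight $1$ and $2$. Both functions are concave and $1$-Lipschitz. They are at least $\frac12$ at $z_0$ and $z_1$, and hence nonnegative on $J$. The slice of $\cA$ at height $z$ has at most $\varphi(z)+\frac12$ points, where $\varphi=\Gamma(X,Y)$. The octagons $O(X(z),Y(z))$, $z\in J$, form a convex body $Q$. By construction, $h_Q(\tau,\eps)$ is at most the average of $h(\tau',\eps)+\frac12$ over $|\tau'|=|\tau|$. So \eqref{vol} gives $\int_J\varphi\le\kappa(\E_\mu h+\frac12)^3$.

Put $\bar Y=\min\{Y,2X\}$. The function $\varphi$ is piecewise quadratic, and $\varphi'$ has only downward jumps. On each piece, the formula for $\Gamma$ gives $|\varphi'|\le4\bar Y$ and $\varphi''\le4|\bar Y'|$. As $\bar Y$ is concave, the negative variation of $\varphi'$ is at most
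\[
4\bar Y(z_0-\tfrac12)+4\bar Y(z_1+\tfrac12)+4\int_J|\bar Y'|=8\max\bar Y .
\]
The identity $\varphi(z)-\int_{z-1/2}^{z+1/2}\varphi=-\frac12\int_{-1/2}^{1/2}(\frac12-|t|)^2\,d\varphi'(z+t)$ now yields
\[
|\cA|\le\kappa(\E_\mu h+\tfrac12)^3+\max Y+\tfrac12(z_1-z_0+1).
\]
Let $f_k$ be the average of $h+\frac12$ over the vectors of weight $k$. Averaged over the three choices of the vertical axis, the last two terms contribute at most $f_2+f_1\le2f_2$. Finally, $f_2=L-S_2/24$ and $f_1+f_2+f_3=3L-S_1/24$, so that $\E_\mu h+\frac12=L-\Delta$.
\end{proof}

\begin{lemma}\label{slack}
Suppose that $\cA$ lies in no rounded box of diameter at most $d$. Then either $S_2=0$ and $S_1\ge8$, or $S_2\ge2$ and $S_1+S_2\ge6$.
\end{lemma}
\begin{proof}
Identify the vectors of weight $1,2,3$ with the faces $F$, edges $E$, and vertices $V$ of a cube. We use the truncation parameters of \cite[\S4.1]{ESV},
\[
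e(E)=\sum_{F\supset E}h(F)-h(E),\qquad\theta(V)=\sum_{F\ni V}h(F)-h(V),
\]
and put $q=\sum_Fh(F)-d$. A triad of three edges has slack $e(E)+e(E')+e(E'')-q$, and each edge is in two such triads. The other proper triads correspond to the pairs $V\in E$ and have slack $\theta(-V)+e(E)-q$. With $e_V=\min_{E\ni V}e(E)$, it follows that
\begin{equation}\label{S1}
\theta(-V)\ge q-e_V,\qquad S_1\ge\sum_V\sum_{E\ni V}\bigl(e(E)-e_V\bigr).
\end{equation}
There is no integer $e_0$ such that
\begin{equation}\label{dom}
q=3e_0,\qquad e(E)\ge e_0\text{ for all }E,\qquad\theta(V)\ge2e_0\text{ for all }V,
\end{equation}
even after $h$ is increased by an integer on one face. Indeed, the additive function with $r=e_0$ and the given values on the faces would have total $d$ and dominate $h$ on nonzero vectors, and Lemma~\ref{additive} would apply.

\smallskip\noindent{\bf Case 1: $S_2=0$.}
Compare the tight triads $(\alpha,\beta,0),(-\alpha,0,\zeta),(0,-\beta,-\zeta)$ for $\alpha=\pm1$. They show that changing the first coordinate of an edge from $-1$ to $1$ always changes $e$ by the same amount. The same holds for the other coordinates. Hence $e(E)=\sum_{F\supset E}\gamma(F)$ for some numbers $\gamma(F)$ with integer differences. The term of $V$ in \eqref{S1} is then $\sum_{F\ni V}(\max_{F'\ni V}\gamma(F')-\gamma(F))$.

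Call a face \emph{top} if it maximizes $\gamma$, and let $j$ be the number of other faces. Each of them contributes at least one for every vertex that it shares with a top face. For $j=2,3,4,5$ this gives $S_1\ge2\cdot4$, $3\cdot3$, $4\cdot2$, $4\cdot2$, respectively. If $j\le1$, then $e=e_0-\delta$ on the edges of some face $F$ and $e=e_0$ elsewhere, with $\delta\ge0$ and $q=3e_0-\delta$. By \eqref{S1}, $\theta\ge2e_0-\delta$ on $F$ and $\theta\ge2e_0$ off $F$. Increasing $h(F)$ by $\delta$ produces \eqref{dom}, which is impossible.

\smallskip\noindent{\bf Case 2: $S_2>0$.}
Let $e_0=\min_Ee(E)$, and call $E$ \emph{high} if $e(E)>e_0$. The number $S_2=2\sum_E(e(E)-e_0)+8(3e_0-q)$ is even. Suppose that $S_1+S_2\le5$, so that $S_1\le3$ and $S_2\le4$. If $q\le3e_0$, then $q=3e_0$ and at most two edges are high, and \eqref{S1} gives \eqref{dom}. So $q>3e_0$, and each of the eight triads of edges contains a high edge. Thus at least four edges are high.

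Let $U$ be the set of vertices with three high edges. Then $|U|\le6$, and $S_1$ is at least the number of incidences between high edges and vertices outside $U$. This number is at least $5$ if $|U|\le1$. Otherwise it is at least $4$, since at least four edges of the cube leave $U$. Both contradict $S_1\le3$.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{tiny}
For $d\le5$, every optimal anticode $\cA\subset\Z^3$ is a rounded box.
\end{lemma}
\begin{proof}
Here $R(3,d)=2,4,8,12,20$. Let $D$ be the largest distance in $\cA$. By \eqref{d3},
\begin{equation}\label{pair}
d_3(x,y,z)=\|x-y\|+\dist(z,\text{bounding box of }x,y).
\end{equation}
So if $D=d$, then $\cA$ is a box. Assume $D<d$.

Suppose $D\le3$. Distinct points of $\cA$ of equal parity are then at distance $2$. Three such points are neighbors of their coordinatewise median $c$. A fourth is either a neighbor of $c$ or the vertex opposite to $c$ in the unit cube they span, and in the latter case there is no fifth. So a parity class has at most six points, with equality only for the neighbors of a point. If $D\le1$, then $|\cA|\le D+1$. If $D=2$, then points of opposite parity are adjacent, and $|\cA|\le7$. In both cases $\cA$ is too small. If $D=3$, optimality forces both classes to be full neighborhoods, necessarily of adjacent points, and $\cA$ is a rounded box.

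There remains $d=5$, $D=4$, $|\cA|\ge20$. Consider the longest side of the bounding box of $\cA$. If it is $4$, then $\cA$ lies within distance $1$ of an axis-parallel segment of length $4$ and within distance $4$ of its ends, so $|\cA|\le17$. If it is at most $2$, we may take $\cA\subset\{0,\pm1\}^3$. Each point of weight $3$ in $\cA$ excludes three points of weight $2$, and each of these is excluded at most twice. So $|\cA|\le19$.

Hence the longest side is $3$. Let $\cA_0,\dots,\cA_3\subset\Z^2$ be the slices across it. Then $\|p-q\|\le1$ for $p\in\cA_0$ and $q\in\cA_3$. If $|\cA_0|+|\cA_3|\ge5$, one of these slices is a single point $p$ and the other contains three neighbors $q$ of $p$. Every point $v$ of any slice has $d_3(p,q,v)\le2$ for all three, so $\|v-p\|\le1$ and $|\cA|\le16$. Thus $|\cA_0|+|\cA_3|\le4$.

For $q\in\cA_3$ and $u,v\in\cA_1$ we have $d_3(q,u,v)\le3$. By \cite[Theorem 7]{ESV}, this implies $|\cA_1|\le8$, with equality only if $\cA_1=I+B_1$ for a grid edge $I\ni q$. The same holds for $\cA_0$ and $\cA_2$. Since $|\cA|\ge20$, we get $\cA_0=\cA_3=I$ and $\cA_1=\cA_2=I+B_1$. This is a rounded box.
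\end{proof}

\begin{theorem}\label{three}
For every $d\ge1$, the optimal anticodes of diameter $d$ in $\Z^3$ are exactly the rounded boxes of diameter $d$ and cardinality $R(3,d)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{tiny} we may take $d\ge6$. Suppose that an optimal $\cA$ is not a rounded box. The two alternatives of Lemma~\ref{slack} give $\Delta\ge0.0749$ and $\Delta\ge0.0646$, respectively. In both cases, as $L\ge5/2$, Lemma~\ref{slice} implies
\[
|\cA|\le U(d):=\kappa(L-0.0646)^3+2L-\tfrac16 .
\]
For $6\le d\le12$, Table~1 exhibits a larger rounded box.
\[
\begin{array}{|c|ccccccc|}\hline
d&6&7&8&9&10&11&12\\\hline
U(d)<&30.9&43.7&59.9&79.8&103.8&132.3&165.8\\
\text{sides};\ r&1,1,1;1&2,1,1;1&2,2,1;1&2,2,2;1&2,1,1;2&2,2,1;2&2,2,2;2\\
|K|&32&44&60&81&104&134&171\\\hline
\end{array}
\]
\begin{center}{\bf Table 1.} {\sl Rounded boxes exceeding $U(d)$}\end{center}

For $d\ge13$ we have $L\ge29/6$, and so $U(d)\le\kappa L^3+0.34L$. Choose $r$ so that $\varrho=r+\frac12=(3-\sqrt6)L+x$ with $|x|\le\frac12$. Choose sides that differ by at most one and have mean $a=L-\varrho>1$. Their symmetric polynomials satisfy $\se_2\ge3a^2-\frac13$ and $\se_3\ge a^3-\frac a3-\frac2{27}$. Hence
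\begin{align*}
|K|&=\se_3+2\varrho\,\se_2+(2\varrho^2+\tfrac12)\se_1+\tfrac43\varrho^3+\tfrac53\varrho\\
&\ge\bigl(a^3+6a^2\varrho+6a\varrho^2+\tfrac43\varrho^3\bigr)+L+\tfrac a6-\tfrac2{27}.
\end{align*}
The bracket equals $\kappa L^3-\sqrt6Lx^2+x^3/3$. Thus $|K|\ge\kappa L^3+0.38L>U(d)$, a contradiction.
\end{proof}

\noindent{\bf Remark.}
A rounded box has $e(E)=r$ for every edge, so Theorem~\ref{three} proves the conjecture of \cite[\S4.1]{ESV}. The optimal radius need not be unique. For $d=4$, the boxes $(2,1,1;0)$ and $(1,0,0;1)$ both have $12$ points, an exception to the uniqueness reported there for $d\le11$.

\section{Optimal tristance anticodes in large dimension}

\subsection{A bound for all parameters}

For a finite nonempty $F\subset\Z^n$ let $W(F)=\E_\nu h_F$. Averaging over all triads shows that $W(F)\le d/3$ for an anticode of diameter $d$. For $0<z<1$ and integers $a\ge0$, put
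\[
Z_a=\sum_{y\in\Z}z^{\dist(y,[0,a])}=a+\frac{1+z}{1-z},\qquad Z=\max_az^{a/3}Z_a .
\]
By strict log-concavity, the maximum is attained at one value of $a$ or at two consecutive ones. These are at most $3/(1-z)$, and for $z\le1/8$ the only maximizer is $a=0$. The next proof is a discrete form of Knothe's coordinate-by-coordinate transport argument.

\begin{lemma}\label{entropy}
$|F|\le z^{-W(F)}Z^n$.
\end{lemma}
\begin{proof}
We use induction, starting from dimension zero. Put $\lambda=-\log z$, let $Y$ be the last coordinate of a uniform point of $F$, and let $F_y$ be the slices. Couple $Y$ monotonically with a uniform $\eps\in\{0,\pm1\}$. If the integers $p\le q$ are $\frac13$- and $\frac23$-quantiles of $Y$, then $\E\,\eps Y=\E\dist(Y,[p,q])+(q-p)/3$. Gibbs' inequality therefore bounds the entropy of $Y$:
\[
H(Y)\le\lambda\,\E\dist(Y,[p,q])+\log Z_{q-p}\le\lambda\,\E\,\eps Y+\log Z .
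\]
Since $h_{F_y}(\tau)+\eps y\le h_F(\tau,\eps)$, we also have $\E W(F_Y)+\E\,\eps Y\le W(F)$. Now apply the induction hypothesis in $\log|F|=H(Y)+\E\log|F_Y|$.
\end{proof}

\begin{theorem}\label{uniform}
Let $G=\min_{0<z<1}z^{-d/3}Z^n$. There is an absolute constant $C$ such that, for all $n$ and $d$,
\[
n^{-C}G\le R(n,d)\le M(n,d)\le G .
\]
\end{theorem}
\begin{proof}
The last inequality is Lemma~\ref{entropy}, and we need only prove the first. If $d$ is bounded, take $z=1/(8n)$. If $n$ is bounded, take $z=d/(d+1)$ and use $R(n,d)\ge((d+1)/n)^n$. So let both be large, and let $z$ attain the minimum.

Let $m_a$ be the mean of $\dist(y,[0,a])$ under the probabilities $z^{\dist(y,[0,a])}/Z_a$. The one-sided derivatives at $z$ show that $d/(3n)$ lies in the convex hull of the numbers $a/3+m_a$ for the maximizing $a$. Since $|m_{a+1}-m_a|\le1$, we can choose maximizers $a_1,\dots,a_n$ with $\sum_i(a_i/3+m_{a_i})=d/3+O(1)$. Let $D$ be the sum of the corresponding independent distances, and put $r=\lfloor(d-\sum a_i)/3\rfloor=\E D+O(1)$.

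Each summand is positive with probability $\Theta(z)$, and is then geometric. So it has variance $\Theta(z/(1-z)^2)$ and third absolute central moment $O(z/(1-z)^3)$. Moreover $nz$ is large, since $z\le1/8$ implies $d=O(nz+1)$. By the Berry--Esseen theorem, $\Pr(r-t\le D\le r)\ge n^{-1/2}$ for $t=C'/(1-z)$ and a suitable constant $C'$. The rounded box with these sides and radius therefore has at least
\[
n^{-1/2}z^{t-r}\prod_iZ_{a_i}\ \ge\ n^{-1/2}z^{t+1}G\ \ge\ n^{-C}G
\]
points. The last step uses $z^{1/(1-z)}\ge z/3$ and $z\ge1/n$.
\end{proof}

\subsection{The classification}

The points of reach $r$ in the next proof play the role of the rich vectors of \cite{FST}.

\begin{theorem}\label{smalld}
There is an absolute constant $C$ such that, for $n\ge d^C$, every optimal anticode $\cA\subset\Z^n$ of diameter $d$ is a rounded box.
\end{theorem}
\begin{proof}
Three distinct points have tristance at least $2$, with equality only if one is adjacent to the other two. Considering parity classes, we see that for $s\le2$ an anticode of diameter $s$ has at most $2^s$ points, with equality only for a unit cube of dimension $s$. So write $d=3r+s$ with $r\ge1$ and $0\le s\le2$.

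For $z=r/(2n)$ we have $Z^n=O(\exp r)$, while $|B_r|\ge2^r\binom nr=\Omega(z^{-r}\exp(r)/\sqrt r)$. For large $C$, Lemma~\ref{entropy} thus gives
\begin{equation}\label{big}
|F|\ge|B_r|/(128d^6)\quad\Longrightarrow\quad W(F)>r-\tfrac1{27}.
\end{equation}
If $F'$ and $F''$ are two different nonempty slices of $F$ in direction $i$, then
\begin{equation}\label{split}
W(F)\ge\tfrac13\bigl(1+W(F')+2W(F'')\bigr).
\end{equation}
To see this, use the higher slice when $\sigma_i=1$, the lower when $\sigma_i=-1$, and $F''$ when $\sigma_i=0$.

Call $F\subset\cA$ \emph{flat at} $c\in\Z^n$ if, for each $i$, at most $|F|/(4d)$ of its points have $x_i\ne c_i$. A coordinate takes at most $d+1$ values on $\cA$. So a set that is nowhere flat has two parallel slices, each of relative size at least $1/(4d^2)$. It follows that every $F\subset\cA$ with $|F|\ge|B_r|/2$ has a flat subset of size at least $|B_r|/(32d^4)$. Otherwise we could split three times in succession, and \eqref{big} and \eqref{split} would give $W(F)>r-\frac1{27}+\frac{19}{27}\ge d/3$.

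Say that $c$ has \emph{reach} $j$ if, for every set $I$ of at most $d+1$ coordinates, some $x\in\cA$ agrees with $c$ on $I$ and has $\|x-c\|\ge j$. Points of $\cA$ have reach $0$. If $c_1,c_2,c_3$ have reaches $j_1,j_2,j_3$, then
\begin{equation}\label{reach}
d_3(c_1,c_2,c_3)+j_1+j_2+j_3\le d .
\end{equation}
Indeed, replace the $c_k$ by points of $\cA$ one at a time, taking for $I$ the coordinates where the current triple is not constant. Each step increases the tristance by at least $j_k$. There can never be more than $d$ such coordinates, since otherwise we could preserve $d+1$ of them to the end.

Let $\cC$ be the set of points of reach $r$. We claim that $|\cA\setminus(\cC+B_r)|<|B_r|/2$. If not, this set contains a set $F$ that is flat at some $c$ and has at least $|B_r|/(32d^4)$ points. For each $I$, at least half of $F$ agrees with $c$ on $I$. Counting grid edges gives $|B_{r-1}|\le\frac rn|B_r|<|F|/2$, so $c\in\cC$. Then $F$ is disjoint from $c+B_r$, so $c$ has reach $r+1$. This contradicts \eqref{reach} for the triple $c,c,c$.

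The claim gives $|\cA|<(|\cC|+\frac12)|B_r|$. On the other hand, $|\cA|\ge R(n,d)\ge2^s(1-2r/n)|B_r|$, since at least a fraction $1-2r/n$ of $B_r$ has $x_1=x_2=0$. Hence $|\cC|\ge2^s$. By \eqref{reach}, $\cC$ is an anticode of diameter $s$, and so it is a unit cube of dimension $s$. Applying \eqref{reach} and \eqref{pair} to two opposite corners of $\cC$ and a point of $\cA$ shows that $\cA\subset\cC+B_r$.
\end{proof}

\section{Optimal tristance anticodes of large diameter}

In this section $n\ge4$. We write $X\lesssim Y$ if $X\le n^{c}\,Y$ for an absolute constant $c$. These constants do not depend on the exponent $C$ of Theorem~\ref{larged}, which is chosen last.

\subsection{Coupling the facet normals}

To use \eqref{vol}, we need a random triad whose three vectors all have distribution $\mu$. Let $v_*$ be the variance of $w$, and let $\nu_k=\nu(|\sigma|=k)$. The sequence $w_k/\nu_k$ is log-concave, so $w_k\ge\nu_k$ exactly on some interval $[k_1,k_2]$. Hence $\sum_k(w_k-\nu_k)(k-k_1)(k-k_2)\le0$. The means agree, so $v_*\le2n/9$. Summing $k(k-1)w_k=2b(n-k+1)w_{k-1}$ gives $v_*+m^2-m=bm$. Therefore
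\begin{equation}\label{b}
m-1\le b\le m-\tfrac23 .
\end{equation}
Let $I(u)=u\log u-u+1$. By \eqref{b} and Stirling's formula, every $\sigma\ne0$ satisfies
\begin{equation}\label{stir}
\mu(\sigma)\lesssim\nu(\sigma)\exp\bigl(-mI(|\sigma|/m)\bigr)\lesssim\mu(\sigma).
\end{equation}
Since $I(u)\le(u-1)^2$ and $\nu_k\le\exp(-2(k-m)^2/n)$, it follows that $w_k\gtrsim\nu_k^2$ for $k\ge1$.

We use the following case of a theorem of Pebody \cite[Theorem 4]{Peb}; a continuous analogue is due to Wang and Wang \cite{WW}. \emph{A nonincreasing probability distribution on $\{0,\dots,N\}$ with mean $N/3$ is the common distribution of three random variables whose sum is $N$.} Our aim is to split $w$ into translates and reflections of such distributions.

Fix $\eps=\pm1$. Put $\phi_u=w_{m+\eps u}$ and $\psi_v=w_{m-\eps v}$, where $u,v>0$ range over the values that make the subscripts integers, and $w_k=0$ outside $[1,n]$. As $3m$ is an integer, the values of $v$ are the positive numbers $2u-1$ and $2u$. Let $N(u)$ be the sum of the positive numbers among $u,u-1,\dots$, and put
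\[
\alpha_u=N(u)(\phi_u-\phi_{u+1}),\qquad\beta_v=N(v)(\psi_v-\psi_{v+1}).
\]
Then $\sum\alpha_u=\sum u\phi_u=\sum v\psi_v=\sum\beta_v$, since $w$ has mean $m$.

\begin{lemma}\label{tails}
There is $\delta\gtrsim1$ such that, for both signs $\eps$ and every value $y$ of $u$,
\[
\phi_{y+1}\le(1-\delta)\phi_y,\qquad\sum_{v>2y}\beta_v\le(1-\delta)\sum_{u>y}\alpha_u .
\]
If $m$ is an integer, then also $w_{m+1}\le(1-\delta)w_m$.
\end{lemma}
\begin{proof}
By \eqref{w}, $\phi_{u+1}=\lambda_\eps(u)\phi_u$ and $\psi_{v+1}=\lambda_{-\eps}(v)\psi_v$, where
\[
\lambda_+(u)=\frac{b(m-2u)}{(m+u)(m+u+1)},\qquad\lambda_-(u)=\frac{(m-u)(m-u-1)}{b(m+2u+2)} .
\]
We set each function to zero beyond its first positive root, so both are nonincreasing. By \eqref{b}, $\lambda_+(0)$ and $\lambda_-(\frac13)$ are $1-\Omega(1/n)$. This proves the first and last assertions. Next we show that
\begin{equation}\label{ratio}
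\lambda_{-\eps}(2u)\le\lambda_\eps(u)\quad(u\ge\tfrac13),\qquad\lambda_{-\eps}(2u-1)\le\lambda_\eps(u)\quad(u\ge\tfrac43).
\end{equation}
We may assume the left sides are positive. With $t=u+\frac23$, $p=m+\frac23$, and $q=m-\frac13$,
\[
\frac{\lambda_+(u+\frac13)}{\lambda_-(u)}=\frac{b^2}{q^2}\cdot\frac{1-4t^2/p^2}{(1-t^2/q^2)(1-t^2/p^2)}\le1,
\]
because $b\le q$ and $p^2\le3q^2$. This settles $\eps=-1$. For $\eps=1$ the two quotients are
\[
\frac{(m-2u-1)(m+u)(m+u+1)}{b^2(m+4u+2)},\qquad\frac{(m-2u+1)(m+u)(m+u+1)}{b^2(m+4u)} .
\]
They decrease in $u$ and $b$. At $b=m-1$ and $u=\frac13,\frac43$, respectively, the denominators exceed the numerators by $\frac43m^2-\frac{10}3m+\frac{110}{27}>0$ and $\frac43m^2-\frac{20}3m+\frac{284}{27}>0$. So \eqref{ratio} holds.

By \eqref{ratio}, the inequality $\psi_{2u+1}\le\phi_{u+1}/4$ persists when $u$ increases. Summation by parts gives
\begin{equation}\label{parts}
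\sum_{u>y}\alpha_u=\sum_uu\,\phi_{\max\{u,y+1\}},\qquad\sum_{v>2y}\beta_v=\sum_vv\,\psi_{\max\{v,2y+1\}} .
\end{equation}

\noindent{\bf Case 1: $\psi_{2y+1}\le\phi_{y+1}/4$.}
The terms $v=2u-1,2u$ in \eqref{parts} contribute at most $(u-\frac16)\phi_{\max\{u,y+1\}}$, so $\delta\le1/(6n)$ suffices.

\smallskip\noindent{\bf Case 2: $\psi_{2y+1}>\phi_{y+1}/4$.}
For all $u\le y$ we then have $\psi_{2u+1}>\phi_{u+1}/4$, and hence $\psi_{2u}>\phi_u/4$. Note that $N(u)=u(u+1)/2$ for integers, and $N(u)=u(u+1)/2+\frac19$ for our other values. So $N(2u-1)+N(2u)\ge4N(u)$ when $u\ge\frac43$. By \eqref{ratio}, it follows that $\beta_{2u-1}+\beta_{2u}\ge\alpha_u$ for $\frac43\le u\le y$.

The remaining value of $u$ is $\frac13$, $\frac23$, or $1$, and $N(2u)/N(u)$ is then $2$, $\frac52$, or $3$. Table~2 bounds $\psi_{2u}/\phi_u$ by means of \eqref{b}. The ranges of $m$ come from integrality, $n\ge4$, and $\psi_{2u+1}>0$. In the last row $m=4$ is also excluded, since it gives $\psi_3/\phi_2=720/(2b)^5<\frac14$.
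\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|}\hline
\eps&u&\psi_{2u}/\phi_u&m\ge&\text{lower bound}\\\hline
-&1/3&b/(m-\frac13)&10/3&7/9\\
-&2/3&b^2/(m+\frac13)^2&14/3&0.53\\
-&1&b^3(m-2)/\bigl((m-1)m(m+1)^2\bigr)&6&0.34\\
+&1/3&(m+\frac13)(m-\frac23)/\bigl(b(m+\frac43)\bigr)&8/3&3/4\\
+&2/3&(m-\frac13)^2(m-\frac43)/\bigl(b^2(m+\frac83)\bigr)&10/3&0.42\\
+&1&m(m-1)^2(m+1)(m-2)/\bigl(b^3(m+2)(m+4)\bigr)&6&0.34\\\hline
\end{array}
\]
\begin{center}{\bf Table 2.} {\sl The ratios nearest the mean}\end{center}
In the first four rows the bound from \eqref{b} increases with $m$. In the fifth it is $27/64$ at $m=10/3$, and at least $(m-\frac43)/(m+\frac83)\ge\frac12$ for $m\ge16/3$. In the sixth, $m(m-1)^2/b^3\ge0.98$ and the remaining factor is at least $0.35$.

Thus $\beta_{2u}\ge1.02\,\alpha_u$ for the smallest $u$, and $\alpha_u\gtrsim1$ there by \eqref{stir} and the first assertion. Consequently
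\[
\sum_{u>y}\alpha_u-\sum_{v>2y}\beta_v=\sum_{v\le2y}\beta_v-\sum_{u\le y}\alpha_u\gtrsim1 .
\]
This suffices, as $\sum\alpha_u\le n$.
\end{proof}

The \emph{type} of a triad is its triple of weights. The proper types are the triples in $[1,n]^3$ with sum $2n$. Let $\pi_0$ be the uniform distribution on all $6^n$ triads.

\begin{lemma}\label{couple}
There is a distribution $\pi$ on proper triads, uniform within each type, whose three marginals equal $\mu$, and which gives each proper type $\mathbf t$ probability $\pi(\mathbf t)\gtrsim\pi_0(\mathbf t)^2$.
\end{lemma}
\begin{proof}
It suffices to construct the distribution of the type, with marginals $w$. First give each proper type $(i,j,k)$ the mass $\frac\delta n\min\{w_i,w_j,w_k\}$. Since $w_k\gtrsim\nu_k^2$, this ensures the lower bound. By symmetry, each of the three marginals leaves the same remainder $w'$, which has mean $m$ and satisfies $(1-\delta)w\le w'\le w$.

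Define $\alpha',\beta'$ from $w'$. By Lemma~\ref{tails} and \eqref{parts}, they are nonnegative with equal sums, and $\sum_{v>2y}\beta'_v\le\sum_{u>y}\alpha'_u$. The same holds with their roles exchanged. So the monotone coupling of $\alpha'$ and $\beta'$ uses only pairs with $v\le2u$ and $u\le2v$.

Take $\eps=-1$. To each such pair attach the measure with mass $1/N(u)$ at each integer of $[m-u,m)$ and mass $1/N(v)$ at each integer of $(m,m+v]$. If $m$ is an integer, give it the smaller of these two masses. Weighted by the coupling, these measures add up to $w'$ away from $m$. If $m$ is an integer, they put mass at most $w'_{m+1}\le w'_m$ there, and we assign the excess to the type $(m,m,m)$.

Each attached measure is monotone and has mean $m$. If it is nonincreasing, subtracting $m-u$ gives a nonincreasing measure on $\{0,\dots,3u\}$ with mean $u$, because $u+v\le3u$. Pebody's theorem then couples three copies of the attached measure with sum $3m=2n$. The nondecreasing case is symmetric.
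\end{proof}

\subsection{Almost all triads are tight}

\begin{lemma}\label{lattice}
If $u$ is integer-valued and $P(u)$ contains a real $L_1$-ball of radius $\varrho\ge n^2$, then
\[
\Bigl|\,|P(u)\cap\Z^n|-\int_0^1\vol P(u+t)\,dt\,\Bigr|\lesssim\varrho^{-2}\vol P(u).
\]
\end{lemma}
\begin{proof}
Let $\Phi(x)$ be the measure of the set of $t\in[0,1]$ with $x\in P(u+t)$. We must compare $\sum_{\Z^n}\Phi$ with $\int\Phi$, and we replace sums by integrals one coordinate at a time.

On an axis-parallel line meeting $P(u)$, the function $\Phi$ is a trapezoid of height $1$ with slopes $\pm1$, so its sum equals its integral. On a line missing $P(u+1)$ it vanishes. On the remaining lines it is unimodal, and the error is at most $1$. Thicken the integer coordinates of these lines to unit intervals. The error of one step is then at most the difference between the volumes of the projections of $P(u+n)$ and $P(u-n)$.

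Dilating about the center of the ball, we have $P(u+n)\subset(1+n/\varrho)P(u)$ and $P(u-n)\supset(1-n/\varrho)P(u)$. So the difference is $O(n^2/\varrho)$ times the volume of the projection of $P(u)$. That volume is at most $n\vol P(u)/(2\varrho)$, since $P(u)$ has a chord of length $2\varrho$ in the direction of projection.
\end{proof}

From now on $d\ge n^C$ with $C$ large, $\cA$ is an optimal anticode of diameter $d$ containing the origin, and $h=h_\cA$. Thus $0\le h\le d$. By \eqref{b}, the body $K_*=K_*(d)$ has side $a_*=\Theta(d/n)$ and radius $r_*=\Theta(d)$.

\begin{lemma}\label{tight}
We have $|\cA|\ge\vol K_*$, and the proper triads that are not tight have $\pi_0$-measure $\lesssim d^{-1/2}$.
\end{lemma}
\begin{proof}
Choose an integer additive $\ell$ of total $d$ whose sides and radius are within $O(1)$ of those of $K_*$. For $0\le t\le1$, the sides and radius of $P(\ell+t)$ are those of $K_*(d+3t)$ multiplied by factors $1+\eps_j$, with $|\eps_j|\lesssim1/d$. The derivatives of the volume $V$ are $\partial V/\partial r=\sum\omega_K(\sigma)$ and $\partial V/\partial a_i=\sum_{\sigma_i=1}\omega_K(\sigma)$. At $K_*(d+3t)$ they are in the ratio $3:1$.

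Apply the weighted arithmetic--geometric mean inequality to the monomials of $V$. It shows that the ratio of the two volumes is at least $\prod(1+\eps_j)^{c_j}$, where the $c_j\ge0$ are the logarithmic derivatives of $V$. Here $\sum c_j=n$, and $\sum c_j\eps_j=0$ because the totals agree. By Lemma~\ref{lattice},
\begin{equation}\label{lower}
|\cA|\ge(1-n^{O(1)}d^{-2})\,\gamma_n\int_0^1(d+3t)^ndt\ge\gamma_nd^n .
\end{equation}

By Lemma~\ref{couple}, $3\E_\mu h=d-\bar s$, where $\bar s=\E_\pi s\ge0$. The body $Q=P(h+n/2)$ contains the unit cubes centered at the points of $\cA$, so $\vol Q\ge\gamma_nd^n$. By \eqref{vol}, the sum of $Q$ and an axis-parallel segment of length $d/n$ has volume $O(\gamma_nd^n)$. So each coordinate projection of $Q$ has volume $O(n/d)\vol Q$, and $Q$ has a chord of length $\Omega(d/n)$ parallel to each axis. The Minkowski average of these chords contains a cube of side $\Omega(d/n^2)$. Hence $P(h)$ contains a ball of radius $\gtrsim d$. Lemma~\ref{lattice} and \eqref{vol} now give
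\[
|\cA|\le(1+n^{O(1)}d^{-2})\,\gamma_n\int_0^1(d+3t-\bar s)^ndt .
\]
Comparison with \eqref{lower} yields $\bar s\lesssim1/d$. Slacks are nonnegative integers, so $\pi(s\ne0)\lesssim1/d$. Finish by Lemma~\ref{couple} and the Cauchy--Schwarz inequality over the at most $n^2$ proper types.
\end{proof}

\subsection{The classification}

Let $Tf(\sigma)=\E_{\pi_0}[f(\tau)\mid\sigma]$. In one coordinate, $T$ fixes constants and multiplies functions of mean zero by $-\frac12$. So its eigenvalues are $(-\frac12)^k$. It also satisfies
\begin{equation}\label{hyper}
\|Tf\|_{L^4(\nu)}\le\|f\|_{L^2(\nu)},
\end{equation}
by Bonami's argument \cite[Chapter 9]{OD}. In detail, the inequality tensorizes, so let $f=c+u$ be a function of one coordinate with $\E u=0$ and $\E u^2=t^2$. Then $\E u^4=\frac32t^4$ and $|\E u^3|\le\sqrt{3/2}\,|t|^3$, whence
\[
\E(c-u/2)^4=c^4+\tfrac32c^2t^2-\tfrac12c\,\E u^3+\tfrac3{32}t^4\le(c^2+t^2)^2 .
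\]

\begin{theorem}\label{larged}
There is an absolute constant $C$ such that, for $d\ge n^C$, every optimal anticode $\cA\subset\Z^n$ of diameter $d$ is a rounded box.
\end{theorem}
\begin{proof}
By \cite[Theorem 15]{ESV} and Theorem~\ref{three}, we may keep the assumption $n\ge4$. Single out a coordinate $i$ and a sign $\eps$. For $\sigma\in\{0,\pm1\}^{n-1}$ put $\partial h(\sigma)=h(\sigma,\eps)-h(\sigma,0)$. A triad $(\sigma,\tau,\rho)$ of length $n-1$ can be extended at coordinate $i$ by $(\eps,0,-\eps)$ or by $(0,\eps,-\eps)$. If both extensions are tight, then
\begin{equation}\label{der}
\partial h(\sigma)=\partial h(\tau).
\end{equation}

\noindent{\bf Step 1: bounded $n$.}
If $C$ is large in terms of the bound on $n$, the measure in Lemma~\ref{tight} is below $6^{-n}$. Then all proper triads are tight. Join two nonzero vectors of length $n-1$ if they lie in a common proper triad. A vector with a zero entry is joined to one with none. Two vectors with no zero entry that agree at coordinate $j$ have a common neighbor supported on $j$. So the graph is connected, and $\partial h$ is constant on nonzero vectors.

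These constants, for all $i$ and $\eps$, define an additive $\ell$ up to its term $r$. The difference $h-\ell$ is unchanged when one coordinate is altered while another is nonzero. Such moves connect all nonzero vectors. Hence $h$ agrees on them with an integer additive function of total $d$, and Lemma~\ref{additive} applies.

We may now assume that $n$ is large. Then $\eta=3^{-n}+d^{-1/2}$ is smaller than any fixed power of $1/n$ required below, and $\pi_0(s\ne0)\lesssim\eta$.

\smallskip\noindent{\bf Step 2: $h$ is almost everywhere additive.}
Equation \eqref{der} fails with probability $\lesssim\eta$. If the values of $\partial h$ have probabilities $t_j$ under the uniform distribution, the spectrum of $T$ shows that \eqref{der} has probability at most
\[
\sum_j\bigl(t_j^2+\tfrac14(t_j-t_j^2)\bigr)\le\tfrac14+\tfrac34\max_jt_j .
\]
So $\partial h$ is constant outside a set of measure $\lesssim\eta$. Use these constants to define an integer additive $\ell$, and put $g=h-\ell$. Resampling the coordinates one by one shows that $g$ differs at two independent points with probability $\lesssim\eta$. We can therefore choose the integer $r$ so that $\nu(g\ne0)\lesssim\eta$. Then $g$ vanishes on some tight triad, so $\ell$ has total $d$. Using \eqref{stir}, we have
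\begin{equation}\label{g}
g(\sigma)+g(\tau)+g(\rho)\le0\ \text{ on all triads},\qquad|g|\lesssim d,\qquad\E_\mu|g|\lesssim\eta d .
\end{equation}

\noindent{\bf Step 3: the parameters of $\ell$.}
Let $\chi_i=|\sigma_i|$, $h_*=h_{K_*}$, and $\theta=\pm d^{-1/2}$. All covariances are taken under $\mu$. Multiplying the $i$th side of $K_*$ by a suitable factor $1+O(\theta)$ gives a body $K'$ with $\E_{K'}u=\E_\mu u+\theta\Cov(\chi_i,u)$ for all $u$. Its support function is $h'=h_*+O(|\theta|d)$. Two applications of \eqref{mink} give
\[
\vol K_*\le\vol P(h+n/2)\le\vol K_*\left(\frac{\E_\mu h'}{d/3}\cdot\frac{\E_{K'}h+n/2}{\E_{K'}h'}\right)^n .
\]
Thus $\E_{K'}h+n/2\ge d/3+\theta\Cov(\chi_i,h_*)-O(\theta^2d)$. Since $\E_\mu h\le d/3$, the two signs of $\theta$ give $|\Cov(\chi_i,h-h_*)|\lesssim\sqrt d$. By \eqref{g} and the sign symmetry of $\mu$,
\[
\Bigl|\sum_j(a_j-a_*)\Cov(\chi_i,\chi_j)\Bigr|=2\,|\Cov(\chi_i,\ell-h_*)|\lesssim\eta d .
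\]
The covariance matrix of the $\chi_j$ has the eigenvalues $v_*/n\gtrsim1$ and $(2n/9-v_*/n)/(n-1)\ge2/9$. The first bound holds because $w_k\gtrsim1$ for two consecutive $k$ near $m$. Hence $|a_j-a_*|\lesssim\eta d$, and so $|r-r_*|\lesssim\eta d$. In particular all these parameters are within a factor $1\pm1/n$ of those of $K_*$, and $K=P(\ell)\cap\Z^n$ is a rounded box of diameter $d$.

\smallskip\noindent{\bf Step 4: gains and losses.}
Write $g_\pm=\max\{\pm g,0\}$ and $\Lambda=\sum_\sigma\omega_{K_*}(\sigma)$. For $x$ outside the box $\prod[p_i,q_i]$, let $\sigma(x)_i$ be $1$ if $x_i>q_i$, be $-1$ if $x_i<p_i$, and be $0$ otherwise. The distance from $x$ to the box is $r+j(x)$, where $j(x)=\langle\sigma(x),x\rangle-\ell(\sigma(x))$. Thus $x\in\cA$ implies $j(x)\le g(\sigma(x))$. For $|j|\le d/n$, Step~3 shows that the number of lattice points with given $\sigma$ and $j$ is
\[
\binom{r+j-1}{|\sigma|-1}\prod_{\sigma_i=0}(a_i+1)=\Theta\bigl(\Lambda\mu(\sigma)\bigr).
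\]
Counting the points with $g(\sigma)<j\le0$, and using $|g|\lesssim d$, we obtain
\begin{equation}\label{loss}
|K\setminus\cA|\gtrsim\Lambda\,\E_\mu\min\{g_-,d/n\}\gtrsim\Lambda\,\E_\mu g_- .
\end{equation}
Similarly, $\cA$ has $O(n\Lambda\E_\mu g_+)$ points with $1\le j\le n$. The unit cubes centered at its points with $j>n$ lie in $P(\ell+n/2+g_+)\setminus K^+$, where $K^+=P(\ell+n/2)$. We have $\omega_{K^+}=\Theta(\Lambda\mu)$, $\E_{K^+}h_{K^+}=\Theta(d)$, and $n\vol K^+=\Theta(\Lambda d)$. By \eqref{mink} and \eqref{g}, the volume of this region is at most
\[
\vol K^+\Bigl(\bigl(1+O(\E_\mu g_+/d)\bigr)^n-1\Bigr)=O(\Lambda\,\E_\mu g_+).
\]
Therefore
\begin{equation}\label{gain}
|\cA\setminus K|\lesssim\Lambda\,\E_\mu g_+ .
\end{equation}

\noindent{\bf Step 5: the losses dominate.}
Fix $t>0$ and $1\le k\le n$. Let $H$ be the set of $\sigma$ of weight $k$ with $g(\sigma)>2t$. Let $H'$ be the set of $\tau$ of weight $\lfloor n-k/2\rfloor$ or $\lceil n-k/2\rceil$ with $g(\tau)<-t$. Given $\sigma\in H$, the other two vectors of a uniform triad have these weights with probability at least $1/(n+1)$. One of them then lies in $H'$, by \eqref{g}. So $T1_{H'}\ge1/(2n+2)$ on $H$, and \eqref{hyper} gives
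\[
\nu(H)\lesssim\nu(H')^2\lesssim\eta\,\nu(H').
\]
Write $k=m(1+x)$, so that $-1<x\le\frac12$ and $n-k/2=m(1-x/2)$. We have $I(1-x/2)\le I(1+x)$, since both sides vanish to second order at $0$ and their second derivatives satisfy $1/(4-2x)\le1/(1+x)$. Rounding $n-k/2$ changes the exponent in \eqref{stir} by $O(1)$. Hence $\mu(H)\lesssim\eta\,\mu(H')$. Summing over $k$ and integrating over $t$ gives $\E_\mu g_+\lesssim\eta\,\E_\mu g_-$.

By \eqref{loss} and \eqref{gain}, it follows that $|\cA\setminus K|\le\frac12|K\setminus\cA|$. Since $|\cA|\ge|K|$, we conclude that $\cA=K$.
\end{proof}

\section{Interleaving and the remaining diameters}

An interleaving scheme of strength $t$ with two repetitions needs at least $M(n,t-1)/2$ labels \cite[\S5]{ESV}. Our theorems give the exact reach of this argument, for all $t$ in $\Z^3$ and for all large $t$ in every dimension. In $\Z^3$ it yields $(2\sqrt6-4)t^3/27+O(t^2)$ labels, and no other tristance anticode yields more.

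We conjecture that every optimal tristance anticode is a rounded box, for all $n$ and $d$. This remains open for $n\ge4$ and $n^{1/C}<d<n^C$, where we have proved only the estimate of Theorem~\ref{uniform}.

\end{document}
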